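\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\def\DEF#1{\textbf{\emph{#1}}}

\begin{document}

\title{Random inscribed polytopes have at most linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the following question in geometric probability: how many faces does the convex hull of $n$ uniform random points on the boundary of a convex body in $\RR^d$ have? The order of growth was known for smooth bodies of positive curvature and for simple polytopes. We determine it for all convex bodies: the expected number of faces of each dimension is within a factor depending only on $d$ of the expected number of vertices. In particular, it is always $\Omega(\log^{d-2}n)$ and $O(n)$, and both orders are attained. We also find the leading constant for bodies whose curvature is positive almost everywhere, with no smoothness assumption.

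The main tool is a bound on the number of facets of small area. It applies to distributions that give mass $O(r^{d-1})$ to every ball of radius $r$, and it yields a linear bound for them as well. For $d\ge 4$, the exponent $d-1$ cannot be lowered.
\end{abstract}

\section{Introduction}

Let $K$ be a convex body in $\RR^d$, and let $X_1,\dots,X_n$ be independent points on its boundary $\partial K$, each distributed according to the normalized surface area. We want to count the faces of the \DEF{random inscribed polytope}
\[
    K_n ~:=~ \conv\{X_1,\dots,X_n\}.
\]
We write $f_\ell(K_n)$ for the number of its $\ell$-dimensional faces. For $d\le 3$ there are $O(n)$ faces, by Euler's formula. In higher dimensions a polytope with $n$ vertices may have $\Theta(n^{\lfloor d/2\rfloor})$ faces~\cite{McM}, even if the vertices lie on a sphere.

For points chosen in the \emph{interior} of $K$, the question was settled for all convex bodies by B\'ar\'any and Larman~\cite{BL} and B\'ar\'any~\cite{Bar}. All the expected face numbers have the same order, and the extreme orders occur for polytopes and for smooth bodies.

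For points on the boundary, two classes of bodies are understood. For the ball, and more generally for smooth bodies of positive curvature, the expected face numbers grow linearly. See Buchta, M\"uller and Tichy~\cite{BMT}, Stemeseder~\cite{Ste}, and Reitzner and Sonnleitner~\cite{RS}, who also prove central limit theorems. For simple polytopes, Reitzner, Sch\"utt and Werner~\cite{RSW} showed that the expected number of facets is asymptotic to a multiple of $\log^{d-2}n$; for other polytopes they gave a lower bound of that order. For an arbitrary convex body we are not aware of any earlier upper bound below the worst case $O(n^{\lfloor d/2\rfloor})$.

We prove the counterpart of the theorems of B\'ar\'any and Larman for the boundary. There are constants $c,C>0$, depending only on $d$, such that every convex body $K$ satisfies
\[
    c\cdot \EE[f_0(K_n)] ~\le~ \EE[f_\ell(K_n)] ~\le~ C\cdot \EE[f_0(K_n)]
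\]
and
\[
    c\cdot\log^{d-2} n ~\le~ \EE[f_\ell(K_n)] ~\le~ C\cdot n
\]
for all $0\le \ell\le d-1$ and all $n\ge d$. This is Theorem~\ref{thm:main}. The number of vertices is easy to describe. Almost surely, each sample point outside the facets of $K$ is a vertex, and inside each facet of $K$ we see the classical interior model in dimension $d-1$. Thus the theorem determines the order of all the expected face numbers for every $K$.

\paragraph{Overview of the approach.}
Scale $K$ to have surface area $1$, and call a facet of $K_n$ small if its area is at most $\eps/n$. The linear bound rests on three observations.
\begin{itemize}
    \item The surface area of $K_n$ is at most $1$. Hence at most $n/\eps$ facets are not small.
    \item In a small simplicial facet, consider a largest ridge $R$. The vertex opposite to $R$ lies in a region that is determined by $R$ and has probability $O(\eps/n)$.
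    \item If we delete that vertex from the sample, then $R$ remains a face of the convex hull.
\end{itemize}
The last two observations bound the expected number of small facets of $K_n$ by $O(\eps)$ times the expected number of faces of $K_{n-1}$. For a suitable constant $\eps$ we get a recurrence with a linear solution. To compare with the number of vertices, we subtract the area that $\partial K_n$ shares with $\partial K$ and use Efron's identity~\cite{Efr}.

The second observation only needs that a ball of radius $r$ has probability $O(r^{d-1})$. Therefore the linear bound extends to non-convex hypersurfaces, to densities that are only bounded from above, and to fractal measures. Theorem~\ref{thm:general} gives the precise statement, for all moments, and Theorem~\ref{thm:sharp} shows that $d-1$ is the right exponent.

\paragraph{Leading constant.}
Let $\theta(K)$ be the fraction of the surface area of $K$ that is not covered by facets. Suppose that the curvature, in the sense of Alexandrov, is positive at almost every point outside the facets. In Theorem~\ref{thm:limit} we show that
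\[
    \lim_{n\to\infty} \frac{\EE[f_\ell(K_n)]}{n} ~=~ \gamma_\ell\cdot\theta(K),
\]
where $\gamma_\ell$ is the mean number of $\ell$-faces per vertex in the Poisson--Delaunay triangulation of $\RR^{d-1}$. The local picture near a point of positive curvature is the familiar one. The difficulty is that a portion of $\partial K$ with very small area might carry many faces, and the bound on small facets excludes this.

\paragraph{Other related work.}
The volume and the intrinsic volumes of random inscribed polytopes have been studied, under regularity assumptions, by Sch\"utt and Werner~\cite{SW}, Reitzner~\cite{Rei}, and B\"or\"oczky, Fodor and Hug~\cite{BFH}.

B\'ar\'any et al.~\cite{BFGHR} bound the expected number of vertices for arbitrary distributions. They point out that, in such generality, the other face numbers can be much larger: a sample from two orthogonal circles in $\RR^4$ spans quadratically many edges.

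The ingredients of our argument have precedents in computational geometry. In mesh generation, Chew~\cite{Chew} and Li~\cite{Li} avoid slivers by using that the points completing a given face to a flat simplex form a small region. In the plane, Cabello et al.~\cite{CCKSV} enclose a convex set in a parallelogram of comparable area, determined by two suitable points of the set and a bound on its area. Comparing a random structure with the one obtained by deleting sample points is a standard technique; see Clarkson and Shor~\cite{CS}.

\paragraph{Roadmap.}
Section~\ref{sec:tools} collects the facts about simplices and faces that we need. In Section~\ref{sec:small} we count small facets and derive the linear bound for general distributions. Section~\ref{sec:boundary} treats the boundary of a convex body, and Section~\ref{sec:limit} computes the leading constant. Section~\ref{sec:conclusions} lists some open questions.

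\paragraph{Assumptions.}
The dimension $d\ge3$ is fixed, and constants depend only on $d$ unless we say otherwise. We use $|S|$ for the $k$-dimensional volume of a $k$-dimensional polytope $S$, and $\area(K)$ for the surface area of a convex body $K$. Recall that the surface area of convex bodies is monotone under inclusion. We set $f:=f_0+\dots+f_{d-1}$, and we regard a polytope as a face of itself. A \DEF{facet} is a face of dimension $d-1$, and a \DEF{ridge} is a face of dimension $d-2$.

\section{About simplices and faces}
\label{sec:tools}

We say that a Borel probability measure $\mu$ on $\RR^d$ is \DEF{$\Lambda$-spread} if
\begin{itemize}
    \item every ball of radius $r>0$ has measure at most $\Lambda r^{d-1}$, and
    \item every hyperplane has measure at most $1/2$.
\end{itemize}
The second condition only serves to make the convex hull of a sample full-dimensional with high probability. In this section and the next one, $X_1,\dots,X_n$ are independent points with a $\Lambda$-spread distribution $\mu$, and $K_n$ is their convex hull.

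\subsection{Completing a ridge to a small simplex}

For a $(d-2)$-simplex $R$ and a value $a>0$, let $\Gamma(R,a)$ be the set of points $x\notin\aff R$ such that the simplex $F=\conv(R\cup\{x\})$ has the following two properties: $|F|\le a$, and no $(d-2)$-face of $F$ has larger volume than $R$.

\begin{lemma}\label{le:region}
    There is a constant $C_1$ such that $\mu(\Gamma(R,a))\le C_1\Lambda a$ for all $R$ and $a$.
\end{lemma}
\begin{proof}
    Let $v_1,\dots,v_{d-1}$ be the vertices of $R$, let $R_i$ be the face of $R$ opposite to $v_i$, and let $h_i:=\dist(v_i,\aff R_i)$. Define
    \[
        r ~:=~ \min\bigl\{h_1,\dots,h_{d-1},\ (d-1)a/|R|\bigr\}.
    \]
    For $t\ge0$, let $R[t]$ be the set of points of $\aff R$ whose barycentric coordinates are all at least $-t$. This is a copy of $R$ scaled by $1+(d-1)t$.

    Take $x\in\Gamma(R,a)$. Let $x'$ be its orthogonal projection onto $\aff R$, let $\lambda_1,\dots,\lambda_{d-1}$ be the barycentric coordinates of $x'$, and let $h:=\|x-x'\|$. The simplices $R$ and $\conv(R_i\cup\{x\})$ have the common base $R_i$, and the second one is not larger than the first one. Comparing their heights we get
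    \[
        \lambda_i^2h_i^2+h^2 ~=~ \dist(x,\aff R_i)^2 ~\le~ h_i^2 \qquad\text{for each } i.
    \]
    Hence $x'\in R[1]$ and $h\le h_i$ for each $i$. Moreover, $h|R|/(d-1)\le a$. It follows that $h\le r$.

    Let $Z$ be a maximal subset of $R[1]$ with pairwise distances at least $r$. By the previous paragraph, the balls of radius $2r$ centered at $Z$ cover $\Gamma(R,a)$. The $(d-2)$-dimensional balls of radius $r/2$ in $\aff R$ centered at $Z$ have disjoint interiors. They lie in $R[2]$ because $r\le h_i$ for each $i$. Thus $Z$ has $O(|R|/r^{d-2})$ points, and
    \[
        \mu(\Gamma(R,a)) ~\le~ O\bigl(|R|/r^{d-2}\bigr)\cdot\Lambda(2r)^{d-1}
        ~=~ O(\Lambda|R|r) ~=~ O(\Lambda a). \qedhere
    \]
\end{proof}

\subsection{Light and heavy facets}

The polytope $K_n$ need not be simplicial, since $\mu$ may give positive measure to some hyperplanes. We call such hyperplanes \DEF{heavy}. When $K_n$ is $d$-dimensional, we call a facet of $K_n$ heavy if its hyperplane is heavy, and \DEF{light} otherwise. When $K_n$ has smaller dimension, we say that it is \DEF{flat}, and that it has no light facets.

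\begin{lemma}\label{le:position}
    Let $n\ge d$. The polytope $K_n$ is flat with probability at most $2^{d-n}$. Almost surely,
    \begin{itemize}
        \item[\textup{(i)}] any $d$ sample points are affinely independent,
        \item[\textup{(ii)}] each hyperplane through $d+1$ sample points is heavy, and
        \item[\textup{(iii)}] no sample point lies in two heavy hyperplanes.
    \end{itemize}
\end{lemma}
\begin{proof}
    A bounded part of a $(d-2)$-dimensional affine subspace is covered by $O(r^{2-d})$ balls of radius $r$, as $r\to0$. Thus such subspaces have measure zero, which gives (i). For (ii), condition on $d$ of the points: if the hyperplane they span is not heavy, then almost surely no other point falls on it. The same conditioning gives the bound $2^{d-n}$. Finally, two distinct hyperplanes meet in a set of measure zero. Therefore there are at most countably many heavy hyperplanes, and the union of their pairwise intersections has measure zero. This gives (iii).
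\end{proof}

From now on we assume (i)--(iii). In particular, all ridges and all light facets are simplices that contain no sample points other than their vertices.

\begin{lemma}\label{le:faces}
    Assume that $K_n$ is not flat, and let $L$ be the number of its light facets. Then each face of dimension at most $d-2$ is a face of a light facet,
    \[
        f(K_n)\le 2^{d+1}L, \qquad\text{and}\qquad f_0(K_n)\le d\cdot f_\ell(K_n)\quad\text{for } 0\le\ell\le d-1.
    \]
\end{lemma}
\begin{proof}
    Each ridge lies in exactly two facets, and by Lemma~\ref{le:position}(iii) at most one of them is heavy. Each face of dimension at most $d-2$ lies in a ridge, so it is a face of a light facet. Each heavy facet shares a ridge with a light facet, so there are at most $dL$ heavy facets. Hence $f(K_n)\le 2^dL+dL\le2^{d+1}L$.

    Each vertex lies in a light facet, and thus in an $\ell$-face that has only $\ell+1\le d$ vertices. This gives the last inequality.
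\end{proof}

When $K_n$ is flat we will use the trivial bound $f(K_n)\le n^d$. It holds because each face that we count is determined by at most $d$ sample points.

\section{Probability for small facets}
\label{sec:small}

Here we bound the number of small facets of $K_n$ through the convex hulls of $n-1$ of the points. Let $K_n^i$ be the convex hull of the sample without $X_i$. For a given $a>0$, let $S_i$ be the number of ridges $R$ of $K_n^i$ such that $X_i\in\Gamma(R,a)$. Let $A_n$ be the total area of the light facets of $K_n$.

\begin{lemma}\label{le:small}
    Let $n\ge d+1$ and $a>0$. Then
    \begin{itemize}
        \item[\textup{(i)}] $K_n$ has at most $S_1+\dots+S_n$ light facets of area at most $a$,
        \item[\textup{(ii)}] $\EE[S_i\mid X_j,\ j\ne i]\le C_1\Lambda a\cdot f(K_n^i)$ for each $i$, and
        \item[\textup{(iii)}] $f(K_n)\le 2^{d+1}\bigl(A_n/a+S_1+\dots+S_n\bigr)$ whenever $K_n$ is not flat.
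    \end{itemize}
\end{lemma}
\begin{proof}
    Let $F$ be a light facet with $|F|\le a$. Let $R$ be a ridge of largest volume in $F$, and let $X_i$ be the vertex of $F$ opposite to $R$. Then $X_i\in\Gamma(R,a)$. Since $R\subseteq K_n^i\subseteq K_n$ and $R$ is a face of $K_n$, it is also a face of $K_n^i$. The pair $(i,R)$ determines $F$, and (i) follows.

    The ridges of $K_n^i$ do not depend on $X_i$. Summing the bound of Lemma~\ref{le:region} over them we obtain (ii).

    At most $A_n/a$ light facets have area larger than $a$. Thus (iii) follows from (i) and Lemma~\ref{le:faces}.
\end{proof}

\begin{theorem}\label{thm:general}
    Let $\mu$ be a $\Lambda$-spread measure supported in a convex body $K$, and let $K_n$ be the convex hull of $n$ independent points with distribution $\mu$. For each integer $q\ge1$ there is a constant $C(d,q)$ such that
    \[
        \EE\bigl[f(K_n)^q\bigr] ~\le~ C(d,q)\cdot\bigl(1+\Lambda\cdot\area(K)\cdot n\bigr)^q .
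    \]
\end{theorem}
\begin{proof}
    Set $M_q(n):=\EE[f(K_n)^q]$ and $T_n:=1+\Lambda\area(K)\,n$. We have $M_0(n)=1$, and $M_q(n)\le2^{dq}$ for $n\le d$. So let $q\ge1$ and $n\ge d+1$.

    A face of $K_n$ is either a face of $K_n^i$, or the convex hull of $X_i$ and a possibly empty face of $K_n^i$. Hence $f(K_n)\le 2f(K_n^i)+1\le 3f(K_n^i)$, and Lemma~\ref{le:small}(ii) implies
    \[
        \EE\bigl[S_i\cdot f(K_n)^{q-1}\bigr] ~\le~ 3^{q-1}C_1\Lambda a\cdot M_q(n-1).
    \]
    We multiply the inequality of Lemma~\ref{le:small}(iii) by $f(K_n)^{q-1}$ and use that $A_n\le\area(K)$. Adding the contribution of the flat case, we obtain
    \[
        M_q(n) ~\le~ n^{dq}2^{d-n}
        +2^{d+1}\left(\frac{\area(K)}{a}\,M_{q-1}(n)+3^{q-1}C_1\Lambda a n\, M_q(n-1)\right).
    \]
    The first term is bounded in terms of $d$ and $q$. With the choice $a:=1/(2^{d+2}3^{q-1}C_1\Lambda n)$ we get
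    \[
        M_q(n) ~\le~ C'\,T_n\,M_{q-1}(n)+\tfrac12M_q(n-1),
    \]
    where $C'$ depends only on $d$ and $q$. Since $T_{n-1}\le T_n$, the theorem follows by induction on $q$ and, for each $q$, by induction on $n$.
\end{proof}

The exponent $d-1$ in the definition of a spread measure is best possible. To see this, we use many small copies of the well-known configuration of points on two skew lines, whose Delaunay triangulation has quadratic size.

\begin{theorem}\label{thm:sharp}
    Let $d\ge4$ and $0<s<d-1$. There are a convex body $K$ and values $\Lambda,\delta>0$ with the following property. For infinitely many $n$ there is a probability measure on $\partial K$ that vanishes on hyperplanes, gives measure at most $\Lambda r^s$ to every ball of radius $r$, and satisfies $\EE[f_1(K_n)]\ge n^{1+\delta}$.
\end{theorem}
\begin{proof}
    Let $D:=d-1\ge3$, and let $m$ be a large integer. In $\RR^D$ consider the points
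    \[
        a_i:=(i/m,\,0,\,1,\,0,\dots,0),\qquad b_j:=(0,\,j/m,\,-1,\,0,\dots,0),\qquad 1\le i,j\le m.
    \]
    We call the balls of radius $1/(20m^2)$ around these points \emph{clusters}. The point
    \[
        c_{ij}:=\bigl(i/m,\ j/m,\ (j^2-i^2)/(4m^2),\ 0,\dots,0\bigr)
    \]
    is equidistant from $a_i$ and $b_j$. The function $\pi(y):=\|y-c_{ij}\|^2-\|a_i-c_{ij}\|^2$ satisfies $\pi(a_k)=(k-i)^2/m^2$ and $\pi(b_k)=(k-j)^2/m^2$, and its gradient has norm at most $6$ on the clusters. Thus the open ball $B_{ij}:=\{\pi<1/(2m^2)\}$ contains the clusters of $a_i$ and $b_j$ and misses all the other clusters. It lies within distance $4$ of the origin.

    Set $k:=\lceil m^{2D/(D-s)}\rceil$ and cut $[0,1]^D$ into $k^D$ equal cubes. At the center of each cube place a copy of the configuration, scaled by $1/(10k)$. The copies of the balls $B_{ij}$ stay inside their cubes. There are $n:=2mk^D$ clusters in total; let $\nu$ be the uniform distribution on their union.

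    Each cube has measure $k^{-D}$, and the density of $\nu$ is $O(m^{2D})$. Hence a ball of radius $r\in[1/k,1]$ has measure $O(r^D)=O(r^s)$, and a ball of radius $r\le1/k$ has measure
    \[
        O(m^{2D}r^D) ~=~ O(m^{2D}k^{s-D}r^s) ~=~ O(r^s).
    \]
    We lift $\nu$ to the boundary of $K:=\{(y,z)\mid \|y\|^2\le z\le D\}$ by the map $y\mapsto(y,\|y\|^2)$. This map does not decrease distances, so the bound for balls is preserved. The lifted measure vanishes on hyperplanes, and every sample point is a vertex of $K_n$.

    Consider a copy of some $B_{ij}$. With probability at least $1-2/e>1/4$, both of its clusters receive sample points. The lifts of the sample points in this ball are exactly the vertices of $K_n$ in some open halfspace. The vertices of a polytope in an open halfspace induce a connected graph, so some edge of $K_n$ joins the two clusters. Therefore $\EE[f_1(K_n)]\ge m^2k^D/4=mn/8$. The claim follows because $n$ is bounded by a fixed power of $m$.
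\end{proof}

\section{Points on the boundary}
\label{sec:boundary}

In the rest of the paper, $K$ is a convex body scaled so that $\area(K)=1$, and $\mu$ is the surface area measure on $\partial K$.

This measure is $\Lambda$-spread, where $\Lambda$ is the surface area of the unit ball. Indeed, a ball $B$ that meets the interior of $K$ satisfies $\mu(B)\le\area(K\cap B)\le\area(B)$, and any other ball has measure zero. The heavy hyperplanes are those spanned by the facets of $K$. Each facet has area at most $1/2$, because it is covered by the orthogonal projection of the rest of $\partial K$, up to a null set.

Let $F_1,F_2,\dots$ be the facets of $K$. There may be none, finitely many, or countably many. We set
\[
    \theta:=1-\sum_j\mu(F_j),\qquad V_n:=\EE[f_0(K_n)],\qquad u_n:=\EE[1-\mu(K_n)].
\]
The sequence $u_n$ is non-increasing. Almost surely, $X_i$ is a vertex of $K_n$ if and only if $X_i\notin K_n^i$. This gives Efron's identity
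\begin{equation}\label{eq:efron}
    V_n ~=~ n\cdot u_{n-1}.
\end{equation}

\subsection{Vertices}

The following property of arbitrary non-atomic distributions is noted in~\cite{BFGHR}. We include the short proof.

\begin{lemma}\label{le:drop}
    For $n\ge3$ we have $V_{n-1}\le2V_n$.
\end{lemma}
\begin{proof}
    Suppose that $X_{n-1}\notin K_{n-2}$, which has probability $u_{n-2}$. Then $K_n$ has a vertex outside $K_{n-2}$, and this vertex is $X_{n-1}$ or $X_n$. Each of these two points is a vertex of $K_n$ with probability $u_{n-1}$. Thus $u_{n-2}\le2u_{n-1}$, and the claim follows from~\eqref{eq:efron}.
\end{proof}

We need two results of B\'ar\'any and Larman~\cite{BL}, which we state in terms of vertices by means of Efron's identity. Consider the convex hull of $m\ge1$ uniform random points in a $(d-1)$-dimensional convex body $F$. Its expected number of vertices is at least $c_1\log^{d-2}(m+1)$, where $c_1>0$ depends only on $d$. If $F$ is a polytope, then this number is also at most $C_F\log^{d-2}(m+1)$, where $C_F$ depends on $F$. As in~\cite{RSW}, we apply these bounds in each facet separately.

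\begin{lemma}\label{le:vertices}
    There is a constant $c_2>0$ such that $V_n\ge c_2\log^{d-2}n$ for all $K$ and $n$. Moreover, $V_n\ge\theta n$ and $u_n\to\theta$. If $K$ is a polytope, then $V_n=O(\log^{d-2}n)$, with a constant depending on $K$.
\end{lemma}
\begin{proof}
    Let $x\in\partial K$ lie in no facet. A supporting hyperplane at $x$ has measure zero, so almost surely it contains no sample point, and then $x\notin K_n$. In particular, almost surely all the sample points outside the facets are vertices, and $V_n\ge\theta n$. If $x$ lies in the relative interior of a facet, then $\Pr[x\notin K_n]\to0$. The remaining points of $\partial K$ have measure zero, so $u_n\to\theta$ by dominated convergence.

    Let $n_j$ be the number of sample points in $F_j$, and let $n_0$ be the number of sample points in no facet. We condition on these numbers. The points in $F_j$ are then independent and uniform in $F_j$. Such a point is a vertex of $K_n$ if and only if it is a vertex of the convex hull of the sample points in $F_j$. The upper bound for polytopes follows.

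    For the lower bound, let $g(m):=\log^{d-2}(m+1)$. Since $g(m)/m$ is positive and eventually decreasing, there is a constant $c'>0$ such that
    \[
        \min\{m,\ c_1g(m)\} ~\ge~ c'\cdot\frac mn\cdot g(n)\qquad\text{for all integers } 0\le m\le n.
    \]
    Hence the conditional expectation of $f_0(K_n)$ is at least
    \[
        n_0+\sum_{j\ge1}c_1g(n_j) ~\ge~ c'\cdot\frac{g(n)}{n}\cdot\sum_{j\ge0}n_j ~=~ c'g(n).\qedhere
    \]
\end{proof}

\subsection{Faces of all dimensions}

Theorem~\ref{thm:general} already shows that $K_n$ has $O(n)$ faces in expectation. To replace $n$ by $V_n$ we need a better bound for the area of the light facets.

\begin{lemma}\label{le:area}
    We have $\EE[A_n]\le u_n\le V_n/n$.
\end{lemma}
\begin{proof}
    If $K_n$ is flat, then $A_n=0$. Otherwise, $K_n\cap\partial K$ is contained in the union of the facets of $K_n$, and the light facets have $\mu$-measure zero. Thus the heavy facets have total area at least $\mu(K_n)$. Since $\area(K_n)\le1$, in both cases we have $A_n\le1-\mu(K_n)$. This gives the first inequality. The second one follows from~\eqref{eq:efron} and $u_n\le u_{n-1}$.
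\end{proof}

\begin{theorem}\label{thm:main}
    For each $d\ge3$ there are constants $c,C>0$ with the following property. Let $K$ be a convex body in $\RR^d$, and let $K_n$ be the convex hull of $n\ge d$ independent uniform points on $\partial K$. For each $0\le\ell\le d-1$,
    \begin{itemize}
        \item[\textup{(i)}] $c\cdot\EE[f_0(K_n)]\le\EE[f_\ell(K_n)]\le C\cdot\EE[f_0(K_n)]$, and
        \item[\textup{(ii)}] $c\cdot\log^{d-2}n\le\EE[f_\ell(K_n)]\le C\cdot n$.
    \end{itemize}
    For fixed $K$, the expectation $\EE[f_\ell(K_n)]$ is of order $n$ if and only if the facets of $K$ do not cover almost all of $\partial K$. It is of order $\log^{d-2}n$ if $K$ is a polytope.
\end{theorem}
\begin{proof}
    Set $M(n):=\EE[f(K_n)]$. For $n\ge d+1$, Lemmas~\ref{le:position}, \ref{le:small} and~\ref{le:area} give
    \[
        M(n) ~\le~ n^d2^{d-n}+2^{d+1}\left(\frac{V_n}{an}+C_1\Lambda an\cdot M(n-1)\right).
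    \]
    We take $a:=1/(2^{d+3}C_1\Lambda n)$. Since $V_n\ge1$, there is a constant $C_2\ge2^d$ such that
    \[
        M(n) ~\le~ C_2V_n+\tfrac14M(n-1).
    \]
    We claim that $M(n)\le2C_2V_n$. For $n=d$ this holds because $M(d)\le2^d$. For larger $n$, induction and Lemma~\ref{le:drop} give
    \[
        M(n) ~\le~ C_2V_n+\tfrac14\cdot2C_2V_{n-1} ~\le~ 2C_2V_n.
    \]
    This proves the upper bound in (i).

    Since $K_n$ has dimension at least $d-1$, we have $f_\ell(K_n)\ge1$. Using Lemmas~\ref{le:position} and~\ref{le:faces} we obtain
    \[
        V_n ~\le~ d\cdot\EE[f_\ell(K_n)]+n2^{d-n} ~\le~ (d+2^d)\cdot\EE[f_\ell(K_n)].
    \]
    This proves the lower bound in (i). The remaining statements follow from (i), Lemma~\ref{le:vertices} and $V_n=nu_{n-1}\le n$.
\end{proof}

\begin{remark}
    For $n$ points in general position, the randomized incremental algorithm computes the convex hull in expected time $O(n\sum_{r\le n}M(r)/r^2)$, where $M(r)$ is the expected size of the convex hull of a random subset of $r$ points~\cite{CS,CMS}. Thus, if $K$ has no facets, then $K_n$ can be computed in $O(n\log n)$ expected time in every fixed dimension.
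\end{remark}

\section{Convex bodies of positive curvature}
\label{sec:limit}

We now turn to the leading constant. We say that $x\in\partial K$ is \DEF{curved} if, in suitable orthonormal coordinates centered at $x$, the body $K$ coincides near $x$ with the epigraph of a convex function
\[
    \varphi(y) ~=~ Q(y)+o(\|y\|^2),\qquad y\in\RR^{d-1},
\]
where $Q$ is a positive definite quadratic form. By Alexandrov's theorem~\cite{Sch}, such an expansion with a positive semidefinite $Q$ exists at almost every boundary point. A curved point lies in no facet of $K$.

Take a Poisson process of intensity $1$ in $\RR^{d-1}$, add the origin, and consider the Delaunay triangulation. Let $\D$ be the set of $(d-1)$-simplices incident to the origin, and let $N_\ell$ be the number of $\ell$-faces incident to the origin. We use the following standard facts~\cite[Chapter~10]{SWe}. Almost surely, the points are in general position and $\D$ is finite. The value
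\[
    \gamma_\ell ~:=~ \EE[N_\ell]/(\ell+1)
\]
is the intensity of $\ell$-faces in the Poisson--Delaunay triangulation, and it is finite. Finally, since the simplices tile the space and each of them has $d$ vertices,
\begin{equation}\label{eq:tiling}
    \EE\Bigl[\,\sum_{\Delta\in\D}|\Delta|\Bigr] ~=~ d.
\end{equation}

\subsection{The facets around a curved point}

For $x\in\partial K$, let $\F_n(x)$ be the set of light facets of $\conv\{x,X_1,\dots,X_{n-1}\}$ that have $x$ as a vertex. Let $N_{\ell,n}(x)$ be the number of distinct $\ell$-faces of these facets that contain $x$.

\begin{lemma}\label{le:local}
    Let $x$ be curved and let $g\colon[0,\infty)\to\RR$ be continuous. As $n\to\infty$, the random vector
    \[
        \Bigl(N_{0,n}(x),\dots,N_{d-1,n}(x),\ \sum_{F\in\F_n(x)}g(n|F|)\Bigr)
    \]
    converges in distribution to $\bigl(N_0,\dots,N_{d-1},\ \sum_{\Delta\in\D}g(|\Delta|)\bigr)$.
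\end{lemma}
\begin{proof}
    We use the coordinates from the definition of a curved point. Write $Q(y)=\lambda\|Ay\|^2$, where $\lambda>0$ and $\det A=1$, and apply the linear map
    \[
        T_n(y,z) ~:=~ \bigl(n^{1/(d-1)}Ay,\ n^{2/(d-1)}z/\lambda\bigr).
    \]
    It takes the graph of $\varphi$ to the graph of a function $\varphi_n$, and $\varphi_n(y)\to\|y\|^2$ uniformly on compact sets. Since $\varphi$ is convex and has gradient zero at the origin, its subgradients tend to zero there. Hence the density of $\mu$ with respect to $y$ tends to $1$ at the origin.

    Apply $T_n$ to $x$ and to the sample points on the graph of $\varphi$, and project the images to $\RR^{d-1}$. We call the resulting points \emph{sites}. They converge in distribution to the Poisson process with the origin added. By Skorokhod's representation theorem, we may assume that the convergence is almost sure. Let $U$ be a ball that contains the circumscribed balls of the simplices of $\D$ in its interior and has no Poisson point on its boundary. For large $n$, the sites in $U$ are in bijection with the Poisson points in $U$ and converge to them.

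    Fix $\Delta\in\D$, and let $L_n$ be the affine function that agrees with $\varphi_n$ at the $d$ sites corresponding to the vertices of $\Delta$. On $U$, the difference $\varphi_n-L_n$ converges uniformly to the power function of the circumscribed sphere of $\Delta$. Therefore, for large $n$, it is positive on $\partial U$ and at all the other sites in $U$. The part of $T_nK$ on or below the graph of $L_n$ is convex, contains the origin, and has no point over $\partial U$. So it lies over $U$, at bounded height. Its preimage under $T_n$ thus shrinks to $x$, and for large $n$ it meets $\partial K$ only in the graph of $\varphi$. We conclude that the $d$ points corresponding to $\Delta$ span a facet $F_{\Delta}$ of $\conv\{x,X_1,\dots,X_{n-1}\}$. This facet is light because $x$ lies in no facet of $K$.

    Each $(d-2)$-face of the triangulation incident to the origin lies in two simplices of $\D$. Hence each ridge through $x$ of a facet $F_\Delta$ lies in a second facet of this form. In a polytope, the facets at a vertex are connected through the ridges at that vertex. It follows that $\F_n(x)=\{F_\Delta\mid\Delta\in\D\}$, and so $N_{\ell,n}(x)=N_\ell$, for large $n$. In the original coordinates the slope of $F_\Delta$ tends to zero, which implies $n|F_\Delta|\to|\Delta|$.
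\end{proof}

\subsection{The limit}

Lemma~\ref{le:local} and Fatou's lemma give lower bounds. For the upper bounds we show that the facets seen in the local limit already use up all the available area.

\begin{theorem}\label{thm:limit}
    Let $K$ be a convex body in $\RR^d$ such that almost every point of $\partial K$ is curved or lies in a facet. Let $\theta$ be the fraction of the surface area of $K$ that is not covered by facets. Then, for each $0\le\ell\le d-1$,
    \[
        \lim_{n\to\infty}\frac{\EE[f_\ell(K_n)]}{n} ~=~ \gamma_\ell\cdot\theta .
    \]
\end{theorem}
\begin{proof}
    For a continuous function $g\ge0$ define
    \begin{align*}
        \Phi_n(g) ~&:=~ \int\EE\Bigl[\,\sum_{F\in\F_n(x)}g(n|F|)\Bigr]\,d\mu(x)
        ~=~ \frac dn\cdot\EE\Bigl[\,\sum_{F\text{ light facet of }K_n}g(n|F|)\Bigr],\\
        \Phi(g) ~&:=~ \theta\cdot\EE\Bigl[\,\sum_{\Delta\in\D}g(|\Delta|)\Bigr].
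    \end{align*}
    The curved points have measure $\theta$. Thus Lemma~\ref{le:local} and Fatou's lemma imply
    \begin{equation}\label{eq:fatou}
        \liminf_{n\to\infty}\Phi_n(g) ~\ge~ \Phi(g).
    \end{equation}

    Consider first the function $\iota(t):=t$. By Lemma~\ref{le:area} we have $\Phi_n(\iota)=d\cdot\EE[A_n]\le d\cdot u_n$. By Lemma~\ref{le:vertices} and~\eqref{eq:tiling}, the right side tends to $d\theta=\Phi(\iota)$. Together with~\eqref{eq:fatou}, this gives $\Phi_n(\iota)\to\Phi(\iota)$.

    Next, for $\eps>0$, let $g_\eps(t):=\min\{1,t/\eps\}$. We apply~\eqref{eq:fatou} to the non-negative functions $g_\eps$ and $\iota/\eps-g_\eps$. Their sum is $\iota/\eps$, for which we have convergence, so $\Phi_n(g_\eps)\to\Phi(g_\eps)$.

    By Lemma~\ref{le:small} with $a=\eps/n$ and Theorem~\ref{thm:main}, the expected number of light facets of area at most $\eps/n$ is $O(\eps n)$. Therefore
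    \[
        \limsup_{n\to\infty}\Phi_n(1) ~\le~ \lim_{n\to\infty}\Phi_n(g_\eps)+O(\eps) ~\le~ \Phi(1)+O(\eps).
    \]
    Letting $\eps\to0$ and using~\eqref{eq:fatou} once more, we obtain $\Phi_n(1)\to\Phi(1)$. This is the case $\ell=d-1$ of
    \begin{equation}\label{eq:stars}
        \lim_{n\to\infty}\int\EE[N_{\ell,n}(x)]\,d\mu(x) ~=~ \theta\cdot\EE[N_\ell].
    \end{equation}
    For the other values of $\ell$, we apply Lemma~\ref{le:local} and Fatou's lemma to the non-negative variables $N_{\ell,n}(x)$ and $2^dN_{d-1,n}(x)-N_{\ell,n}(x)$. Again we have convergence for their sum, and~\eqref{eq:stars} follows.

    Double counting shows that the expected number of $\ell$-faces of $K_n$ contained in light facets is
    \[
        \frac{n}{\ell+1}\int\EE[N_{\ell,n}(x)]\,d\mu(x) ~=~ \gamma_\ell\theta n+o(n).
    \]
    By Lemma~\ref{le:faces}, it remains to account for the flat case and for the heavy facets. The flat case contributes at most $n^d2^{d-n}$. The heavy facets have pairwise disjoint vertex sets, which lie in facets of $K$. So their expected number is at most $V_n-\theta n$, and this is $o(n)$ by~\eqref{eq:efron} and Lemma~\ref{le:vertices}.
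\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We have determined the order of the expected face numbers of random inscribed polytopes for all convex bodies. We leave the following questions open.
\begin{itemize}
    \item Does $\EE[f_\ell(K_n)]/n$ converge for every convex body? Theorem~\ref{thm:limit} does not cover bodies, such as cylinders, whose curvature vanishes on a set of positive area outside the facets.
    \item What is the best constant $C$ in Theorem~\ref{thm:main}(ii), and is the ball asymptotically extremal?
    \item For $s<d-1$, what is the largest possible order of $\EE[f(K_n)]$ when balls of radius $r$ have measure $O(r^s)$? Theorem~\ref{thm:sharp} only shows that it is superlinear for $d\ge4$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Bar} I.~B\'ar\'any. Intrinsic volumes and $f$-vectors of random polytopes. \emph{Math. Ann.} 285:671--699, 1989.

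\bibitem{BFGHR} I.~B\'ar\'any, M.~Fradelizi, X.~Goaoc, A.~Hubard, and G.~Rote. Random polytopes and the wet part for arbitrary probability distributions. \emph{Ann. H. Lebesgue} 3:701--715, 2020. arXiv:1902.06519.

\bibitem{BL} I.~B\'ar\'any and D.~G. Larman. Convex bodies, economic cap coverings, random polytopes. \emph{Mathematika} 35:274--291, 1988.

\bibitem{BFH} K.~J. B\"or\"oczky, F.~Fodor, and D.~Hug. Intrinsic volumes of random polytopes with vertices on the boundary of a convex body. \emph{Trans. Amer. Math. Soc.} 365:785--809, 2013.

\bibitem{BMT} C.~Buchta, J.~M\"uller, and R.~F. Tichy. Stochastical approximation of convex bodies. \emph{Math. Ann.} 271:225--235, 1985.

\bibitem{CCKSV} S.~Cabello, J.~Cibulka, J.~Kyn\v{c}l, M.~Saumell, and P.~Valtr. Peeling potatoes near-optimally in near-linear time. \emph{SIAM J. Comput.} 46:1574--1602, 2017.

\bibitem{Chew} L.~P. Chew. Guaranteed-quality Delaunay meshing in 3D. In \emph{Proc. 13th Symposium on Computational Geometry}, pages 391--393, 1997.

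\bibitem{CMS} K.~L. Clarkson, K.~Mehlhorn, and R.~Seidel. Four results on randomized incremental constructions. \emph{Comput. Geom.} 3:185--212, 1993.

\bibitem{CS} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4:387--421, 1989.

\bibitem{Efr} B.~Efron. The convex hull of a random set of points. \emph{Biometrika} 52:331--343, 1965.

\bibitem{Li} X.-Y. Li. Generating well-shaped $d$-dimensional Delaunay meshes. \emph{Theoret. Comput. Sci.} 296:145--165, 2003.

\bibitem{McM} P.~McMullen. The maximum numbers of faces of a convex polytope. \emph{Mathematika} 17:179--184, 1970.

\bibitem{Rei} M.~Reitzner. Random points on the boundary of smooth convex bodies. \emph{Trans. Amer. Math. Soc.} 354:2243--2278, 2002.

\bibitem{RSW} M.~Reitzner, C.~Sch\"utt, and E.~M. Werner. The convex hull of random points on the boundary of a simple polytope. \emph{Discrete Comput. Geom.} 69:453--504, 2023. arXiv:1911.05917.

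\bibitem{RS} M.~Reitzner and M.~Sonnleitner. Central limit theorems for random boundary polytopes. arXiv:2509.20058, 2025.

\bibitem{Sch} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Second edition, Cambridge University Press, 2014.

\bibitem{SWe} R.~Schneider and W.~Weil. \emph{Stochastic and Integral Geometry}. Springer, 2008.

\bibitem{SW} C.~Sch\"utt and E.~Werner. Polytopes with vertices chosen randomly from the boundary of a convex body. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1807, pages 241--422. Springer, 2003.

\bibitem{Ste} J.~Stemeseder. \emph{Random Polytopes with Vertices on the Sphere}. PhD thesis, University of Salzburg, 2014.

\end{thebibliography}

\end{document}
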